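\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\Smax}{\mathcal{S}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bt}{\boldsymbol{t}}
\def\Cx{\mathbb C}
\def\Hil{{\mathcal H}}

\begin{document}
\title{A Short Proof of the Ferromagnetic Lieb-Mattis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Nachtergaele and Starr that,
in an open ferromagnetic XXX chain with arbitrary spins and couplings, the
lowest energy at total spin $S$ is strictly decreasing in $S$. The proof
applies the Cauchy-Schwarz inequality to the singlet correlations of an
eigenstate. It needs no special basis, no diagram algebra, and no induction
on the chain. It also gives a sharp bound on the ratio of any two of these
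energies.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:main}

Lieb and Mattis \cite{LM} showed that in a bipartite Heisenberg
antiferromagnet the lowest energy at a given total spin increases with that
spin, starting from the spin of the ground state. The opposite monotonicity
for a ferromagnet is called ferromagnetic ordering of energy levels (FOEL).
Nachtergaele, Spitzer and Starr \cite{NSS} established it for open
spin-$\frac12$ chains, and Nachtergaele and Starr \cite{NS} for open chains
with arbitrary spins.

The proof in \cite{NS} builds up the chain inductively and compares
Perron-Frobenius eigenvalues at each stage. Nachtergaele, Ng and Starr
\cite{NNS} later removed the induction and covered more general
interactions. Both proofs work in the dual canonical basis of Frenkel and
Khovanov \cite{FK}, which consists of non-crossing diagrams of singlets, and
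both obtain the signs of the matrix elements from the graphical calculus of
Jones-Wenzl projections. In this paper we allow the singlets to cross. The
resulting vectors are linearly dependent, but an exchange of spins now only
moves the endpoints of the singlets, and the signs can be read off at once.

Consider $L\geq 2$ spins of magnitudes
$s_x\in\{\frac12,1,\frac32,\ldots\}$, with couplings $J_{x,x+1}>0$ and
Hamiltonian
\begin{equation}
H=\sum_{x=1}^{L-1}J_{x,x+1}
\left[1-\frac{\bS_x\cdot\bS_{x+1}}{s_xs_{x+1}}\right].
\label{eq:ham}
\end{equation}
A value $S$ of the total spin is {\em admissible} if it occurs in the
Hilbert space $\Hil$ of the chain, and $E(H,S)$ then denotes the lowest
eigenvalue of $H$ at total spin $S$. Every admissible spin is of the form
$\Smax-n$, where $\Smax=\sum_x s_x$ and $n\geq0$ is an integer. Put
$$
\Delta(S)=\Smax(\Smax+1)-S(S+1)\, .
$$

\begin{thm}\label{thm:main}
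For every chain (\ref{eq:ham}) and all admissible spins $S<S'$,
\begin{equation}
E(H,S')\,\leq\,\frac{\Delta(S')}{\Delta(S)}\,E(H,S)\,<\,E(H,S)\, .
\label{eq:main}
\end{equation}
\end{thm}

The inequality between the outer terms is strict FOEL, the main theorem of
\cite{NS}. The intermediate bound, which appears to be new, is the form in
which our argument delivers it.

Several ingredients are borrowed. Products of singlets are the classical
valence bond vectors \cite{RTW}, and their symmetrized versions are the
vectors used in \cite{FK,NS}. Testing a non-negative ground state against a
reference vector is the device of Lieb and Mattis \cite{LM}. Inequality
(\ref{eq:kato}) below is a discrete relative of those of Kato \cite{Kato}
and of M.~and T.~Hoffmann-Ostenhof \cite{HO}. Correggi, Giuliani and
Seiringer \cite{CGS} used an inequality of a similar kind for the
two-particle density of an eigenstate of the ferromagnet. No result from
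these papers is assumed in the proof.

\section{The Proof}

Replace the spin at $x$ by $2s_x$ spins $\frac12$, which we call {\em legs}.
Let $\Lambda$ be the set of all $2\Smax$ legs, and let $x(a)$ be the site of
the leg $a$ and $\bt_a$ its spin operator. Then $\Hil$ is the subspace of
$(\Cx^2)^{\otimes\Lambda}$ that is symmetric in the legs of each site, and
$\bS_x=\sum_{x(a)=x}\bt_a$. Let $P$ be the orthogonal projection onto
$\Hil$.

An {\em arc} is an unordered pair $e=\{a,b\}$ of distinct legs. We write
$\tau_e$ for the transposition of $a$ and $b$, acting on $\Lambda$ or on the
tensor factors. The operator
$$
A_e=1-\tau_e=\tfrac12-2\,\bt_a\cdot\bt_b
$$
is twice the projection onto the singlet state of $e$. Summing this formula
over the arcs between neighboring sites gives
\begin{equation}
H=\sum_e w_eA_e\, ,
\label{eq:legs}
\end{equation}
where $w_e=J_{x,x+1}/(2s_xs_{x+1})$ if $e$ joins the sites $x$ and $x+1$,
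and $w_e=0$ for all other arcs. The right side extends $H$ to
$(\Cx^2)^{\otimes\Lambda}$ and commutes with $P$. Summing instead over all
arcs within a set $B$ of legs, with total spin $\bS_B=\sum_{a\in B}\bt_a$,
gives
\begin{equation}
\sum_{e\subset B}A_e=\frac{|B|}{2}\left(\frac{|B|}{2}+1\right)-\bS_B^2\, .
\label{eq:casimir}
\end{equation}

An {\em $n$-diagram} is a sequence $D=(e_1,\ldots,e_n)$ of pairwise disjoint
arcs. It is {\em proper} if each arc joins two different sites.
Transpositions act on diagrams by relabeling the legs. Set
$\epsilon(e,D)=-1$ if $e$ is one of the arcs of $D$, and $\epsilon(e,D)=1$
otherwise. We define a matrix $K_n$, indexed by the proper $n$-diagrams, by
\begin{equation}
(K_nu)(D)=\sum_e w_e\big[u(D)-\epsilon(e,D)\,u(\tau_eD)\big]\, ,
\label{eq:K}
\end{equation}
where $u$ is taken to be zero on improper diagrams. If $\epsilon(e,D)=-1$,
then $\tau_eD=D$, so these terms are diagonal. As each $\tau_e$ is an
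involution, $K_n$ is therefore a real symmetric matrix with non-positive
off-diagonal entries.

\begin{thm}\label{thm:K}
If $\Smax-n$ is admissible, then every eigenvalue of $K_n$ is at least
$E(H,\Smax-n)$.
\end{thm}

We first deduce Theorem \ref{thm:main}, by turning an eigenstate of spin $S$
into a trial vector for $K_n$. The proof of Theorem \ref{thm:K} comes
afterwards.

{\em Proof of Theorem \ref{thm:main}.}
Let $n=\Smax-S'$, and let $\psi\in\Hil$ be a normalized eigenvector of total
spin $S$ and energy $E=E(H,S)$. For a diagram $D$ with any number of arcs,
put
$$
A_D=\prod_{e\in D}A_e\, ,\qquad g(D)=\langle\psi,A_D\psi\rangle^{1/2}\, .
$$
The factors commute, so $A_D\geq0$ and $g$ does not depend on the order of
the arcs. Since $\psi$ is symmetric at each site, $g$ vanishes on improper
diagrams. We write $e\perp D$ if $e$ is disjoint from all arcs of $D$.

Let $D$ be a proper $n$-diagram. The eigenvalue equation gives
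$$
E\,g(D)^2=\sum_e w_e\,\mathrm{Re}\,\langle\psi,A_D(1-\tau_e)\psi\rangle\, .
$$
If $e$ is an arc of $D$, the inner product equals $2g(D)^2$. If $e\perp D$,
it equals $g(D,e)^2$, and $\tau_eD=D$. In all other cases its real part is
at least $g(D)^2-g(D)g(\tau_eD)$, by the Cauchy-Schwarz inequality for the
form $\langle\cdot\,,A_D\,\cdot\rangle$ and the identity
$\tau_eA_D\tau_e=A_{\tau_eD}$. Comparing with (\ref{eq:K}), we obtain
\begin{equation}
E\,g(D)^2\,\geq\, g(D)\,(K_ng)(D)+\sum_{e\perp D}w_e\,g(D,e)^2\, .
\label{eq:kato}
\end{equation}

It remains to sum over $D$. Take any $k$-diagram $D$, and let $B$ be the set
of the $2\Smax-2k$ legs that it does not use. In the vector $A_D\psi$ the
used legs form singlets, so $\bS_B^2A_D\psi=\bS_\Lambda^2A_D\psi
=S(S+1)A_D\psi$. Hence (\ref{eq:casimir}) yields
\begin{equation}
\sum_{e\perp D}g(D,e)^2=c_k\,g(D)^2\, ,
\label{eq:sumrule}
\end{equation}
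where $c_k=\Delta(S)-\Delta(\Smax-k)$. Note that $c_k>0$ for $0\leq k\leq n$,
because $S<\Smax-n$. Applying (\ref{eq:sumrule}) $n$ times, starting from
the empty diagram or from a single arc $e$, we find for the sums over
$n$-diagrams
\begin{align*}
\sum_D g(D)^2&=c_0\cdots c_{n-1}\, ,\\
\sum_{D:\,e\perp D}g(D,e)^2&=c_1\cdots c_n\,g(e)^2\, .
\end{align*}
Improper diagrams contribute nothing to these sums. Moreover,
$\sum_ew_e\,g(e)^2=E$ by (\ref{eq:legs}). Now sum (\ref{eq:kato}) over the
proper $n$-diagrams, use Theorem \ref{thm:K}, and divide by
$c_0\cdots c_{n-1}$. The result is
$$
E\,\geq\, E(H,S')+\frac{c_n}{c_0}\,E\, .
$$
Since $1-c_n/c_0=\Delta(S')/\Delta(S)$, this is the first inequality in
(\ref{eq:main}).

For the second we need only $E>0$. By (\ref{eq:legs}), $E\geq0$, and $E=0$
would force $\tau_e\psi=\psi$ whenever $w_e>0$. These arcs form a connected
graph on $\Lambda$, so $\psi$ would be symmetric in all legs and would have
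total spin $\Smax$. But $S<\Smax$. \hfill$\square$

{\em Proof of Theorem \ref{thm:K}.}
Let $D$ be a proper $n$-diagram, and name the legs of its $i$th arc so that
$x(a_i)<x(b_i)$. Let $\xi_D$ be the tensor product of the singlets
$\ket{\ua}_{a_i}\ket{\da}_{b_i}-\ket{\da}_{a_i}\ket{\ua}_{b_i}$ with
$\ket{\ua}$ on every unused leg, and put $v_D=P\xi_D$. For improper $D$ put
$v_D=0$. Since $P$ commutes with the total spin, all $v_D$ lie in the
subspace of total spin $\Smax-n$. We claim that
\begin{equation}
P\tau_e\xi_D=\epsilon(e,D)\,v_{\tau_eD}
\label{eq:sign}
\end{equation}
whenever $D$ is proper and $w_e>0$. If $e$ is an arc of $D$, this is the
antisymmetry of the singlet. Otherwise $\tau_e$ moves at most one leg of
each arc, and moves it by one site, so $x(\tau_ea_i)\leq x(\tau_eb_i)$ for
all $i$. If all these inequalities are strict, then
$\tau_e\xi_D=\xi_{\tau_eD}$. If one of them is an equality, then $\tau_eD$
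is improper and $\tau_e\xi_D$ is antisymmetric in two legs of the same site,
so both sides of (\ref{eq:sign}) vanish. This proves the claim. As $H$
commutes with $P$, it follows that
\begin{equation}
Hv_D=\sum_{D'}K_n(D,D')\,v_{D'}
\label{eq:intertwine}
\end{equation}
for proper $D$, with the sum over proper $D'$.

Let $\lambda$ be the lowest eigenvalue of $K_n$. Replacing a real vector $u$
by $|u|$ does not increase $\langle u,K_nu\rangle$, so $\lambda$ has an
eigenvector $u\neq0$ with non-negative entries. By (\ref{eq:intertwine}) and
the symmetry of $K_n$, the vector $\Psi=\sum_Du(D)v_D$ satisfies
$H\Psi=\lambda\Psi$. To see that $\Psi\neq0$, consider
$$
\Phi=\bigotimes_{a\in\Lambda}\big(\ket{\ua}+x(a)\ket{\da}\big)\, .
$$
We have $P\Phi=\Phi$, and therefore, for every proper $D$,
$$
\langle\Phi,v_D\rangle=\langle\Phi,\xi_D\rangle
=\prod_{i=1}^n\big(x(b_i)-x(a_i)\big)>0\, .
$$
Thus $\langle\Phi,\Psi\rangle>0$. So $\lambda$ is an eigenvalue of $H$ at
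total spin $\Smax-n$, and $\lambda\geq E(H,\Smax-n)$. \hfill$\square$

\section{Extensions and Discussion}\label{sec:discussion}

The ratio in (\ref{eq:main}) cannot be improved. For $L=2$ one has
$E(H,S)=J_{1,2}\Delta(S)/(2s_1s_2)$, and the first inequality is an equality
for all admissible $S<S'$.

Theorem \ref{thm:main} also bounds all levels in terms of the spectral gap,
which it identifies as $\gamma=E(H,\Smax-1)$. Taking $S'=\Smax-1$ and using
$\Delta(\Smax-1)=2\Smax$, we obtain the operator inequality on $\Hil$
\begin{equation}
H\,\geq\,\frac{\gamma}{2\Smax}\left[\Smax(\Smax+1)-\bS_\Lambda^2\right].
\label{eq:gap}
\end{equation}
The constant is optimal for every chain, since equality holds in the first
excited state. For $H=\sum_x(s^2-\bS_x\cdot\bS_{x+1})$ with all spins equal
to $s$, the spin-wave gap is $\gamma=2s(1-\cos(\pi/L))$, and the constant is
asymptotic to $\pi^2/(2L^3)$. Napi\'orkowski and Seiringer \cite{NaSe}
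proved such an inequality for this model with the constant $2/L^3$. In
terms of the spin deviation, (\ref{eq:gap}) reads
$$
E(H,\Smax-n)\,\geq\, n\gamma\left(1-\frac{n-1}{2\Smax}\right).
$$
For spin $\frac12$ on an arbitrary weighted graph, Alon \cite{Alon} recently
obtained the lower bound $cn\gamma$ with a universal constant $c>0$.

The matrix $K_n$ has a probabilistic meaning, related to the random stirring
representation of the ferromagnet \cite{Toth}. Let the two legs of each pair
$e$ be exchanged at rate $w_e$, carrying the arcs along. Kill the diagram
when it becomes improper, and also at rate $2w_e$ for each of its arcs $e$.
The generator of this process is $-K_n$. Each additional arc gives the
diagram another way to die, which is the intuition behind the ordering.

The geometry of the chain is used only in (\ref{eq:sign}): an arc cannot be
reversed except by the exchange of its own two legs. On a ring the closing
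bond can reverse other arcs as well, and FOEL is indeed known to fail for
some rings \cite{SST}. We have not addressed the monotonicity in the length
of the chain, which is a step in the proof of \cite{NS} but is not needed
here, or the quantum group symmetric and higher order interactions treated
in \cite{NNS}.

\begin{thebibliography}{99}

\bibitem{LM}
E.~Lieb and D.~Mattis,
{\em Ordering energy levels of interacting spin systems},
J. Math. Phys. {\bf 3}, 749 (1962).

\bibitem{NSS}
B.~Nachtergaele, W.~Spitzer, and S.~Starr,
{\em Ferromagnetic ordering of energy levels},
J. Stat. Phys. {\bf 116}, 719 (2004); arXiv:math-ph/0308006.

\bibitem{NS}
B.~Nachtergaele and S.~Starr,
{\em A ferromagnetic Lieb-Mattis theorem},
Phys. Rev. Lett. {\bf 94}, 057206 (2005); arXiv:math-ph/0408020.

\bibitem{NNS}
B.~Nachtergaele, S.~Ng, and S.~Starr,
{\em Ferromagnetic ordering of energy levels for $U_q(\mathfrak{sl}_2)$
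symmetric spin chains},
Lett. Math. Phys. {\bf 100}, 327 (2012); arXiv:1105.5264.

\bibitem{FK}
I.~B.~Frenkel and M.~G.~Khovanov,
{\em Canonical bases in tensor products and graphical calculus for
$U_q(\mathfrak{sl}_2)$},
Duke Math. J. {\bf 87}, 409 (1997).

\bibitem{RTW}
G.~Rumer, E.~Teller, and H.~Weyl,
{\em Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren
Vektorinvarianten},
Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl., 499 (1932).

\bibitem{Kato}
T.~Kato,
{\em Schr\"odinger operators with singular potentials},
Israel J. Math. {\bf 13}, 135 (1972).

\bibitem{HO}
M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof,
{\em ``Schr\"odinger inequalities'' and asymptotic behavior of the electron
density of atoms and molecules},
Phys. Rev. A {\bf 16}, 1782 (1977).

\bibitem{CGS}
M.~Correggi, A.~Giuliani, and R.~Seiringer,
{\em Validity of the spin-wave approximation for the free energy of the
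Heisenberg ferromagnet},
Commun. Math. Phys. {\bf 339}, 279 (2015).

\bibitem{NaSe}
M.~Napi\'orkowski and R.~Seiringer,
{\em Free energy asymptotics of the quantum Heisenberg spin chain},
Lett. Math. Phys. {\bf 111}, 31 (2021); arXiv:1912.01967.

\bibitem{Alon}
G.~Alon,
{\em Spectral comparison on Specht modules and mixing of the interchange
process},
arXiv:2610.22151 (2026).

\bibitem{Toth}
B.~T\'oth,
{\em Improved lower bound on the thermodynamic pressure of the spin $1/2$
Heisenberg ferromagnet},
Lett. Math. Phys. {\bf 28}, 75 (1993).

\bibitem{SST}
W.~Spitzer, S.~Starr, and L.~Tran,
{\em Counterexamples to ferromagnetic ordering of energy levels},
J. Math. Phys. {\bf 53}, 043302 (2012); arXiv:1107.1266.

\end{thebibliography}
\end{document}
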